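# Learning EF1 allocations from single complaints: polylogarithmic rounds for additive goods and quasi-polynomial time for monotone valuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the model of Liu, Kempe and Micha, a learner repeatedly proposes a complete allocation of $m$ items to $n$ agents and is shown one adversarially chosen violation of EF1. For additive goods, we reduce the number of rounds from $\mathrm{poly}(n,m)$ to an expected $\mathrm{poly}(n,\log m)$, keeping polynomial running time. This is optimal up to a polynomial. For arbitrary monotone valuations, we give a deterministic learner with quasi-polynomial total running time, where only an exponential bound was known. We also reduce the round complexity for monotone goods from $O(nm^4)$ to $O(nm^2\log m)$.

## 1. Model and results

There are $n\ge2$ agents and a set $M$ of $m>n$ items. (If $m\le n$, give each agent at most one item.) Agent $i$ has a fixed, unknown valuation $v_i:2^M\to\mathbb R$ with $v_i(\emptyset)=0$. The items are *goods* if every $v_i$ is nondecreasing, and *chores* if every $v_i$ is nonincreasing.

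An allocation is a partition $(A_1,\dots,A_n)$ of $M$. A pair $(i,j)$ is a *witness* against it if
$$v_i(A_i)<v_i(A_j)\quad\text{and}\quad v_i(A_i\setminus\{g\})<v_i(A_j\setminus\{g\})\ \text{ for all }g\in A_i\cup A_j .$$
An allocation with no witness is *EF1*.

In each round of the *single-witness model* [LKM], the learner proposes an allocation. If it is EF1, it is accepted and the process ends. Otherwise an adversary reveals one witness. We allow the adversary to see all random choices made so far.

For additive goods there is also a PROP1 version. There a witness is an agent $i$ such that $v_i(A_i)$, and $v_i(A_i\cup\{g\})$ for every $g$, are less than $v_i(M)/n$.

### Previous results

To my knowledge, the best bounds in this model are those of Liu, Kempe and Micha [LKM].

* For additive valuations, including mixed goods and chores, they learn EF1 or PROP1 in $\mathrm{poly}(n,m)$ rounds and time. They run the ellipsoid method on each agent's $m$ item values.
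* For monotone goods, they learn EF1 in $O(nm^6)$ rounds, or $O(nm^4)$ rounds using a theorem of Igarashi [I]. Each round uses an exponential search, and they ask whether another approach leads to easier computational problems. The subproblem in the $O(nm^4)$ algorithm, finding a contiguous EF1 allocation, has since been proved PPAD-complete [KRS].

Polylogarithmic dependence on $m$ was recently achieved in models where the algorithm *chooses* whom to question and what to ask. For additive goods or chores, $O(n^8\log m)$ comparison queries suffice [LLTZ]. For additive goods, $O(n^5\log^2m)$ value queries suffice in polynomial time [DI]. These algorithms refine their partitions according to the answers, so they do not transfer directly to a model in which the adversary decides which agent speaks.

Feige [F] proved an $\Omega(n\log(m/n))$ randomized communication lower bound for PROP1, and hence for EF1, with identical binary additive valuations. A witness has $O(\log n)$ bits, so $\Omega(n\log(m/n)/\log n)$ rounds are necessary here.

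### New results

**Theorem 1.** For additive goods with arbitrary real values, a randomized learner finds an EF1 allocation in the single-witness model in an expected
$$\tilde O(n^{11}\log^4 m)$$
rounds and in expected polynomial time. The same holds for PROP1 with PROP1 witnesses.

Here $\tilde O$ hides powers of $\log n$ and $\log\log m$, and time counts arithmetic operations. The learner never outputs an unfair allocation. Alternating its proposals with those of [LKM] gives the better of the two bounds, up to a factor of two. Together with Feige's bound, Theorem 1 shows that the randomized round complexity is $(n\log m)^{\Theta(1)}$ for $m\ge n^2$.

**Theorem 2.** For arbitrary monotone goods, and for arbitrary monotone chores, a deterministic learner finds an EF1 allocation in the single-witness model with rounds and total running time at most
$$m^{O(\log m+\log^2 n)}\le 2^{O(\log^3 m)}.$$

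**Theorem 3.** For arbitrary monotone goods, a deterministic learner with unrestricted computation finds an EF1 allocation in $O(nm^2\log m)$ rounds.

Theorem 1 is the main result. It does not cover chores or mixed items. Theorems 2 and 3 use different algorithms, and polynomial time for monotone valuations remains open.

### Envy cycles

We use the following operation of Lipton et al. [LMMS]. There are $n$ labelled bundles, each held by one agent. The *envy graph* has an edge $j\to j'$ if the holder of bundle $j$ strictly prefers bundle $j'$. To *rotate* a cycle, give each holder on it the next bundle on the cycle. Labels stay with the bundles. Each participant strictly gains, so for fixed bundles at most $n^2$ rotations make the graph acyclic.

## 2. Additive goods: proof of Theorem 1

We partition the goods at random, without reference to the valuations, into $\mathrm{poly}(n,\log m)$ *atoms* of geometrically decreasing sizes. We show that with constant probability some EF1 allocation splits no atom. The reason is that the excess envy caused by a large atom can be repaid with atoms of the next size.

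The condition needed for repayment is convex and concerns each agent separately. We can therefore apply the cutting-plane idea of [LKM] in dimension $\mathrm{poly}(n,\log m)$.

### 2.1 Atoms and sketches

Set
$$q=n^2,\qquad s=\lceil\log_2(8m+1)\rceil,\qquad k=24\bigl(q+\lceil\ln(8ns)\rceil\bigr),\qquad L=4nsk^2 .$$
There are $s$ disjoint *levels* $W_1,\dots,W_s$, each consisting of $L$ atoms. An atom is a labelled container and may be empty. Independently, each good chooses level $\ell$ with probability $2^{-\ell}/(1-2^{-s})$ and enters a uniformly random atom of that level.

A *sketch* $x=(w,r)$ consists of a real number $w(a)$ for every atom $a$, and a real number $r(a)$ for every atom $a\notin W_s$. By convention $r(a)=0$ for $a\in W_s$. Thus sketches are points of $\mathbb R^d$, where
$$d=(2s-1)L=O\bigl(n(n^2+\log\log m)^2\log^2m\bigr).$$
For a set $Z$ of atoms, write $w(Z)=\sum_{a\in Z}w(a)$.

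Suppose that no good enters $W_s$. The *true sketch* $x_i^*$ of agent $i$ is then defined as follows: $w(a)$ is her value for the goods in $a$, and $r(a)$ is her value for those goods after deleting a most valuable one. Both numbers are zero if $a$ is empty.

Call a sketch *regular* if
$$r(a)\ge0\ \ (a\notin W_s),\qquad w(a)-r(a)\ge 0\ \ (\text{all }a),\tag{1}$$
$$w(Z)-q\,r(a)\ge0\qquad(\ell<s,\ a\in W_\ell,\ Z\subseteq W_{\ell+1},\ |Z|=L-q).\tag{2}$$
The regular sketches form a polyhedral cone. A violated inequality can be found in polynomial time by sorting each level.

**Lemma 4.** Fix any nonnegative additive valuations. With probability at least $5/8$, no good enters $W_s$ and all $n$ true sketches are regular.

*Proof.* Some good enters $W_s$ with probability at most $m/(2^s-1)\le1/8$. True sketches always satisfy (1).

Fix an agent $i$ and a level $\ell<s$. We bound the probability that her values violate (2) for this $\ell$. Condition on the set $X$ of goods that have positive value to $i$ and lie in level $\ell$ or $\ell+1$. These goods are still placed independently. Each lies in level $\ell+1$ with probability $1/3$, and any two share an atom with probability at most $1/L$.

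Define weights $y_g\in[0,1]$ for $g\in X$ as follows.

* If $|X|\le k$, set $y_g=1$.
* If $|X|>k$, set $y_g=\min\{1,v_i(g)/\tau\}$, where $\tau>0$ is chosen so that $\sum_g y_g=k$. Such a $\tau$ exists by continuity.

The *load* of an atom is the total weight of the goods of $X$ in it. Let $\Phi$ be the sum of $y_gy_{g'}$ over ordered pairs of distinct goods of $X$ that share an atom. Then $\mathbb E\Phi\le k^2/L$. An atom of load $\lambda\ge2$ contributes at least $\lambda^2-\lambda\ge2$ to $\Phi$. By Markov's inequality, all loads are less than $2$, except with probability at most $k^2/(2L)=1/(8ns)$.

Suppose $|X|\le k$ and all loads are less than $2$. Then no atom contains two goods of $X$. Hence $r(a)=0$ for all $a\in W_\ell$, and (2) holds.

Now suppose $|X|>k$. The total load $Y$ of level $\ell+1$ is a sum of independent $[0,1]$-valued variables, and $\mathbb EY=k/3$. By the Chernoff bound, $Y\ge k/6\ge4q$, except with probability at most $e^{-k/24}\le1/(8ns)$.

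Assume that $Y\ge4q$ and all loads are less than $2$. Each atom $a\in W_\ell$ contains at most one good of value at least $\tau$. After a most valuable good is deleted, each remaining good of $X$ in $a$ has value exactly $\tau y_g$. Therefore $r(a)\le2\tau$. Also $v_i(g)\ge\tau y_g$ for every $g\in X$. If $Z$ omits $q$ atoms of $W_{\ell+1}$, it follows that
$$w(Z)\ge\tau(Y-2q)\ge2q\tau\ge q\,r(a).$$

A union bound over $i$ and $\ell$ gives total failure probability at most $1/8+2ns/(8ns)=3/8$. ∎

### 2.2 Allocating from regular sketches

Given a regular sketch, put $h(a)=w(a)-r(a)$. For a nonempty set $B$ of atoms, put
$$\bar w(B)=w(B)-\max_{a\in B}h(a),$$
and let $\bar w(\emptyset)=0$. For a true sketch, $\bar w(B)$ is the value of the goods in $B$ after deleting the best single good. For every regular sketch and every $a\notin B$,
$$\bar w(B)\le w(B),\qquad \bar w(B\cup\{a\})\le\bar w(B)+w(a),\qquad \bar w(B\cup\{a\})\le w(B)+r(a).\tag{3}$$

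The next lemma holds for all regular sketches, whether or not they come from actual valuations.

**Lemma 5.** Given regular sketches $(w_i,r_i)$ for $i=1,\dots,n$, one can compute in polynomial time a partition $(B_1,\dots,B_n)$ of the atoms such that
$$w_i(B_i)\ge\bar w_i(B_j)\qquad\text{for all }i,j.$$

The procedure lets agents pick in a topological order of the envy graph, as in Biswas and Barman [BB]. We restrict which agents pick, so that the envy toward a chosen bundle decreases. Sums with their largest terms removed, as in (2), also appear in the analysis of [DI].

*Proof.* Start with $n$ empty labelled bundles, one per agent, and measure envy using the functions $w_i$. Process the levels in the order $W_1,\dots,W_s$. For each level perform $L$ *sweeps*. A sweep consists of one *pass* for each target label $j=1,\dots,n$.

**Pass with target $j$.**

1. Rotate cycles until the envy graph is acyclic.
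2. Let $U$ be the set of labels not reachable from $j$ in this graph. In particular, $j\notin U$.
3. Go through $U$ in a topological order, with the tail of each edge before its head. The holder $i$ of each bundle adds to it an unallocated atom of the current level that maximizes $w_i$, if any remains.

Each pass allocates at most $n-1$ atoms. The set $U$ has two properties:

* If $j'\in U$ and $j''\to j'$, then $j''\in U$, by the definition of reachability.
* If $j'\to j$, then $j'\in U$, by acyclicity.

*Every atom is allocated.* Suppose atoms of the current level remain, but a sweep allocates none. Then all passes of that sweep use the same acyclic graph, and every label reaches every other label. This is impossible for $n\ge2$. So $L$ sweeps exhaust the level.

*Debts.* Let $u_i$ be the $w_i$-value of the bundle currently held by $i$. It never decreases. Writing $C_j$ for the current contents of bundle $j$, define
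$$D_{ij}=\bar w_i(C_j)-u_i .$$
This quantity can increase only when bundle $j$ receives an atom.

Fix an agent $i$, and put $\rho_\ell=\max_{a\in W_\ell}r_i(a)$ and $\rho_0=0$. We prove by induction that after level $\ell$,
$$D_{ij}\le\rho_\ell\qquad\text{for all }j.\tag{4}$$
For $\ell=0$ all bundles are empty, so (4) holds.

Consider level $\ell\ge1$. Let $z_1\ge\dots\ge z_L$ be the $w_i$-values of its atoms, and put $z_p=0$ for $p>L$. Let $D$ and $D'$ denote the debts before and after a pass.

**(a)** *Every pass satisfies $D'_{ij}\le\max\{D_{ij},\rho_\ell\}$ for every label $j$.*

We may assume that bundle $j$ receives an atom $a$, so $j\in U$. If $i$ does not envy bundle $j$ after step 1, which includes the case that she holds it, the third inequality of (3) gives $D'_{ij}\le r_i(a)\le\rho_\ell$.

If she does envy it, her bundle belongs to $U$ and precedes $j$. She therefore picks while $a$ is available, and gains at least $w_i(a)$. The second inequality of (3) gives $D'_{ij}\le D_{ij}$.

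**(b)** *The pass with target $j$ in sweep $t$ satisfies $D'_{ij}\le\max\{D_{ij}-z_{tq},\,0\}$.*

Bundle $j$ receives nothing in this pass. If $tq>L$, then $z_{tq}=0$ and the claim follows. If $i$ does not envy bundle $j$ after step 1, then $D'_{ij}\le0$ by the first inequality of (3).

In the remaining case her bundle lies in $U$. The first $t$ sweeps allocate at most $tn(n-1)<tq$ atoms. So one of her $tq$ best atoms is available at her turn, and she gains at least $z_{tq}$. This proves (b).

Now consider $E_{ij}=\max\{D_{ij}-\rho_\ell,0\}$. By induction, it is at most $\rho_{\ell-1}$ at the start of the level. By (a), no pass increases it. By (b), sweep $t$ either makes it zero or reduces it by at least $z_{tq}$. Finally,
$$\sum_{t=1}^{L}z_{tq}\ \ge\ \frac1q\sum_{p>q}z_p\ \ge\ \rho_{\ell-1}.$$
The first inequality holds because $z_{tq}\ge z_p$ for $tq<p\le(t+1)q$. The second is (2) when $\ell>1$, and is trivial when $\ell=1$. Hence $E_{ij}=0$ at the end of the level, which proves (4).

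Since $\rho_s=0$, all final debts are nonpositive. Let $B_i$ be the bundle finally held by $i$. ∎

### 2.3 The learner

We use the following cutting-plane theorem.

**Theorem (Vaidya [V]).** Let $Q\subseteq[-1,1]^d$ be convex. Suppose that each query $x\notin Q$ is answered by an arbitrary nonzero linear form $f$ with $f(y)\ge f(x)$ for all $y\in Q$. Given $d$ and $\varepsilon$, a deterministic algorithm halts after $O(d\log(d/\varepsilon))$ queries and $\mathrm{poly}(d,\log(1/\varepsilon))$ operations. If $Q$ contains a ball of radius $\varepsilon$, one of its queries lies in $Q$.

Let $\mathcal F$ be the finite set of linear forms on $\mathbb R^d$ with integer coefficients in $[-q,q]$. It contains the left sides of (1) and (2). Define the convex set
$$Q_i=\{y\in[-1,1]^d:\ y\text{ is regular, and } f(y)>0\text{ for all }f\in\mathcal F\text{ with }f(x_i^*)>0\}.$$
Put $R=d!\,q^d$ and $\varepsilon=1/(4dqR)$. Since $q\le d$, we have $\log(1/\varepsilon)=O(d\log d)$.

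**Lemma 6.** If $x_i^*$ is regular, then $Q_i$ contains a ball of radius $\varepsilon$.

*Proof.* Let $\mathcal G\subseteq\mathcal F$ consist of the forms in (1) and (2), together with the forms of $\mathcal F$ that are positive at $x_i^*$.

The sketch $x^\circ$ with $w=1$ everywhere and $r=1/(2q)$ outside $W_s$ satisfies (1) and (2) strictly. For small $\delta>0$, every form in $\mathcal G$ is therefore positive at $x_i^*+\delta x^\circ$. By scaling, the polyhedron
$$\{y: f(y)\ge1\text{ for all }f\in\mathcal G\}$$
is nonempty. By (1) it lies in the nonnegative orthant, so it has a vertex $y^\circ$. Cramer's rule gives $\|y^\circ\|_\infty\le R$.

Every point $y$ with $\|y-y^\circ\|_\infty\le1/(2dq)$ satisfies $f(y)\ge1/2$ for all $f\in\mathcal G$. Dividing these points by $2R$ gives a subset of $Q_i$ that contains the required ball. ∎

The learner performs independent *trials* until a proposal is accepted.

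**A trial.** Sample the atoms, and abandon the trial if some good enters $W_s$. Start one copy of Vaidya's algorithm for each agent, with parameters $d$ and $\varepsilon$. Abandon the trial as soon as any copy halts. Let $x_i=(w_i,r_i)$ be the pending query of copy $i$, and repeat the following.

1. If some $x_i$ lies outside $[-1,1]^d$ or is not regular, answer it with a violated inequality. This costs no round.
2. Otherwise apply Lemma 5 to $x_1,\dots,x_n$. Propose the allocation in which $A_i$ consists of the goods in the atoms of $B_i$. If a witness $(i,j)$ is returned, choose $a\in B_j$ maximizing $h_i(a)$, and answer copy $i$ with
$$f(w,r)=w(B_j\setminus\{a\})+r(a)-w(B_i).\tag{5}$$
The other queries remain pending.

*The answers are valid for $Q_i$.* This is clear in step 1. In step 2, the witness implies $A_j\ne\emptyset$, so $a$ exists. Lemma 5 gives $f(x_i)\le0$.

At the true sketch, $f(x_i^*)=v_i(A_j\setminus\{g\})-v_i(A_i)$, where $g$ is $i$'s best good in $a$. If $a$ is empty, then $f(x_i^*)=v_i(A_j)-v_i(A_i)$ instead. Both quantities are positive because $(i,j)$ is a witness. Since $f\in\mathcal F$, we get
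$$f(y)>0\ge f(x_i)\qquad\text{for all }y\in Q_i.$$
Thus $f\ne0$, the query $x_i$ is outside $Q_i$, and the answer is valid.

*Cost of a trial.* Each rejected proposal answers one query of one copy. A trial therefore uses $O(nd^2\log d)$ rounds and polynomial time.

*Success.* Suppose the event of Lemma 4 holds. By Lemma 6, no copy can halt without querying a point of its set $Q_i$. Every query we answer lies outside that set. Hence no copy halts, and the trial ends with an accepted proposal, whatever witnesses the adversary chooses.

The expected number of trials is at most $8/5$. The expected number of rounds is therefore
$$O(nd^2\log d)=\tilde O(n^{11}\log^4m).$$

*PROP1 feedback.* If $i$ is a PROP1 witness, then $A_i\neq M$. Choose $a\notin B_i$ maximizing $h_i(a)$, and replace (5) by
$$f(w,r)=\sum_{j}w(B_j)-n\bigl(w(B_i)+w(a)-r(a)\bigr).$$
This form lies in $\mathcal F$, and the witness condition gives $f(x_i^*)>0$. Lemma 5 gives $w_i(B_j)\le w_i(B_i)+h_i(a)$ for all $j$, so $f(x_i)\le0$. The rest of the argument is unchanged. This proves Theorem 1. ∎

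## 3. Monotone valuations: proof of Theorem 2

A *fact* is a triple $(i,S,T)$ with $v_i(S)<v_i(T)$. The learner simulates envy-cycle elimination using only the facts it has stored. Each witness reveals a fact that the simulation was missing.

The difficulty is that exponentially many different bundles could appear across the simulations. We prevent this by dividing the simulation into $O(\log m)$ stages and controlling which items a bundle receives within a stage.

### 3.1 Choosing the next item

A stage begins with $n$ labelled bundles and a pool of $p\ge1$ unallocated items, listed in a fixed order. It lasts $\lceil p/4\rceil$ steps. In each step one bundle is selected and receives one item, according to the following rule.

Put $b=\lceil p/(2n)\rceil$. If the selected bundle has no unused reserved item, it reserves the next $2^tb$ unreserved items of the list, where $t$ is its number of earlier reservations in this stage. It then receives its first unused reserved item. At the end of the stage, all unused items form the next pool.

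**Lemma 7.** The rule never runs out of items. For a fixed starting state, at most
$$H=n(m+1)(2n+1)^{\log_2(2n+1)}$$
different sets can occur as bundles during the stage, over all sequences of selections.

*Proof.* Extend the list by dummy items. We show that none is reserved.

Suppose a bundle has received $x\ge1$ items in this stage and has made $t+1$ reservations. It exhausted the first $t$ of them, so $(2^t-1)b\le x-1$. Its total reservation is therefore
$$(2^{t+1}-1)b\le(2x-1)+(b-1).$$
Summing over bundles, the number of reserved items is at most
$$2\lceil p/4\rceil-1+n(b-1)<\frac{p+1}{2}+\frac p2 .$$
This number is an integer, so it is at most $p$.

Since $p/b\le2n$, each bundle makes at most $\log_2(2n+1)$ reservations. Each reservation starts at an offset divisible by $b$, for which there are at most $2n$ choices. A bundle's contents are determined by its label, the number of items it has received in the stage, and its list of offsets. This gives the bound $H$. ∎

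Each stage leaves at most three quarters of its pool. The number of stages is thus some $\sigma=O(\log m)$ that depends only on $m$.

### 3.2 The learner for goods

Maintain sets of facts $F_1,\dots,F_\sigma$, initially empty. To produce a proposal, start from empty bundles and run all the stages, breaking ties by fixed rules. Each step of stage $\ell$ is as follows.

1. Draw an edge from a bundle $S$ to a bundle $T$ if $(i,S,T)\in F_\ell$, where $i$ holds $S$.
2. Rotate cycles and update the graph until it is acyclic.
3. Select a bundle with no incoming edge, and give it an item by the rule of Section 3.1.

All stored facts are true, so step 2 takes at most $n^2$ rotations. Moreover, no agent's true value for the bundle she holds ever decreases during the simulation.

Propose the resulting allocation $A$, and suppose the witness is $(i,j)$. Then $A_j\ne\emptyset$. Let $g$ be the last item added to $A_j$, and let $\ell$ be the stage in which this happened. Put $T=A_j\setminus\{g\}$, and let $S$ be the bundle held by $i$ just before $g$ was added. Then
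$$v_i(S)\le v_i(A_i)<v_i(T).$$
So $(i,S,T)$ is a fact. It is not in $F_\ell$, because $T$ had no incoming edge when it was selected.

The learner adds this fact to $F_\ell$, empties $F_{\ell+1},\dots,F_\sigma$, and computes a new proposal.

### 3.3 Counting rounds

The starting state of stage $\ell$ is determined by $F_1,\dots,F_{\ell-1}$. Whenever any of these sets changes, $F_\ell$ is emptied. Hence all facts currently in $F_\ell$ concern bundles that arise from a single starting state. Lemma 7 gives $|F_\ell|\le nH^2$.

Every rejected proposal strictly increases the vector $(|F_1|,\dots,|F_\sigma|)$ in lexicographic order. The number of rounds is therefore at most
$$(nH^2+1)^\sigma=m^{O(\log m+\log^2n)}.$$
A round takes time polynomial in $n$, $m$ and $H$, so the total time satisfies the same bound.

### 3.4 Chores

We replace steps 1–3 by a version of the top-trading rule of Bhaskar, Sricharan and Vaish [BSV].

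Each agent $i$ points to a current bundle $S$ such that $(i,S,T)\notin F_\ell$ for every current bundle $T$. Such a bundle exists, since her true favourite qualifies. Following pointers from agents to bundles, and from bundles to their holders, gives a cycle, possibly containing only one agent. Give each agent on the cycle the bundle she points to. Then select one of these bundles to receive an item by the rule of Section 3.1.

Suppose $(i,j)$ is a witness against the final allocation. Then $A_i\ne\emptyset$, so $i$ was on the cycle in some step. Consider the last such step, say in stage $\ell$, and let $S$ be the bundle she pointed to. Either $A_i=S$, or $A_i=S\cup\{g\}$ for one item $g$. In both cases the witness gives $v_i(S)<v_i(A_j)$.

Let $T\subseteq A_j$ be the contents, at the start of that step, of the bundle that became $A_j$. Then
$$v_i(S)<v_i(A_j)\le v_i(T).$$
So $(i,S,T)$ is a fact, and the pointing rule shows that it is not in $F_\ell$. The update and the counting argument are the same as for goods. This proves Theorem 2. ∎

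## 4. Fewer rounds for monotone goods: proof of Theorem 3

We combine the interval approach of [LKM] with centroids of order polytopes. Such centroids were used for sorting by Kahn and Linial [KL], and related order-learning arguments appear in the trial-and-error model of Bei, Chen and Zhang [BCZ]. We need two results.

* **Igarashi [I].** For monotone valuations over goods on a line, some EF1 allocation consists of intervals.
* **Grünbaum [G].** A closed halfspace whose interior does not contain the centroid of a convex body contains at most a $1-1/e$ fraction of its volume.

Order the goods on a line. Let $\mathcal I$ be the set of intervals, including $\emptyset$, and let $N=|\mathcal I|=O(m^2)$. For each agent $i$, maintain the polytope $P_i\subseteq[0,1]^{\mathcal I}$ defined by the inequalities $y_S\le y_T$ for all $S\subseteq T$ and for all stored facts $(i,S,T)$.

Sort $\mathcal I$ by $v_i$, breaking ties first by cardinality and then arbitrarily. The points of the cube whose coordinates are nondecreasing in this order always lie in $P_i$. Hence $\operatorname{vol}(P_i)\ge1/N!$ at all times.

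In each round, let $c^i$ be the centroid of $P_i$. Define
$$\hat v_i(S)=c^i_{[S]}-c^i_\emptyset,$$
where $[S]$ is the smallest interval containing $S$. These valuations are monotone. Propose an allocation into intervals that is EF1 for them.

Suppose the witness is $(i,j)$. Deleting an interior item of $A_j$ does not change its $\hat v_i$-value. So there is an interval $T$, equal to $A_j$ or to $A_j$ minus an end item, with $c^i_T\le c^i_{A_i}$. The witness shows that $(i,A_i,T)$ is a fact, and in particular $T\ne A_i$.

Store this fact. By Grünbaum's theorem, the new inequality $y_{A_i}\le y_T$ multiplies the volume of $P_i$ by at most $1-1/e$. Each agent can therefore be the first member of a witness only $O(\log N!)=O(m^2\log m)$ times. Summing over the agents proves Theorem 3. ∎
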